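\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spec}{spec}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}

\begin{document}

\title[The density of states of random Hankel matrices]{Continuity and
non-differentiability of the density of states of random Hankel matrices}
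\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the limiting eigenvalue distribution of random Hankel
matrices has a continuous density which vanishes at the origin and is not
differentiable there. This disproves, in the Hankel case, the smoothness
conjecture of Bryc, Dembo and Jiang. Away from the origin the density is
locally Lipschitz continuous up to a logarithmic factor.

The regularity at non-zero energies comes from rescaling all random
variables simultaneously, combined with a finite rank estimate. The
vanishing at zero comes from a rigidity property of local limits of the
Green function.
\end{abstract}

\maketitle

\section{Introduction}

A random Hankel matrix is constant along its antidiagonals, and the values
on different antidiagonals are independent. It therefore contains far fewer
random variables than a Wigner matrix. Its normalised eigenvalue
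distribution still converges to a universal law $\gamma_H$, but no formula
for this law is known.

This paper concerns the regularity of $\gamma_H$. On the basis of
simulations, Bryc, Dembo and Jiang \cite[Rem.~1.1]{BDJ} conjectured that
$\gamma_H$, like its Toeplitz counterpart, has a smooth density. We show that
\begin{itemize}
\item away from zero, $\gamma_H$ has a density with local modulus of
continuity $h|\log h|^3$ (Theorem~\ref{thm:away}),
\item the density tends to zero at the origin (Theorem~\ref{thm:zero}),
\item the density is not $o(|E|)$ as $E\to0$ (Theorem~\ref{thm:lower}).
\end{itemize}
Thus the density is continuous on the whole line, but the conjecture for
Hankel matrices is false (Corollary~\ref{cor:main}).

The rest of this section reviews earlier work, names the sources of our
methods and lists some open questions. Section~\ref{sec:model} introduces a
periodic model and states the results. In Section~\ref{sec:approx} we
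identify the limit of this model with $\gamma_H$. The three theorems are
proved in Sections~\ref{sec:away}, \ref{sec:zero} and~\ref{sec:lower}.

Bai \cite{Bai} asked for the limiting spectral distributions of random
Hankel and Toeplitz matrices. Their existence was proved by the moment
method in \cite{BDJ}, and independently for Toeplitz matrices in \cite{HM}.
It was also shown in \cite{BDJ} that $\gamma_H$ has unbounded support and is
not unimodal. The work closest to ours is that of Sen and Vir\'ag \cite{SV}.
They wrote a Toeplitz matrix as a compression of a random diagonal matrix
and used spectral averaging to obtain a bounded density. They left the
Hankel case open, and the recent paper \cite[Sec.~4.2]{BV} records even the
existence of a density for $\gamma_H$ as an open problem. We use the same
compression.

The difficulty with Hankel matrices is that their eigenvalues are not
monotone in the random variables. Lenz, Peyerimhoff, Post and Veseli\'c
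\cite{LPPV} overcame this difficulty for metric graphs with random edge
lengths; see \cite{Klo,HK} for related earlier arguments. They observed that
a common rescaling of all lengths rescales all eigenvalues. An energy
derivative can then be moved onto the probability density by partial
integration, and what remains is a spectral shift, which is bounded by the
rank of a perturbation. We apply this idea to the difference between the
counting functions of two system sizes. The relevant rank is only
polylogarithmic, a phenomenon known from fast Toeplitz solvers \cite{MRT}.
This allows us to take a second derivative.

Rescaling fixes the origin, where our model has an additional symmetry. It
belongs to class CI of Altland and Zirnbauer \cite{AZ}, and physicists have
predicted a vanishing density of states for other models in this class
\cite{NTW,SF}. Our proof uses limits in law of the pair formed by the
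disorder and the Green function, together with their covariance under local
changes of the disorder. This device is modelled on Aizenman and Wehr
\cite{AW}. We also use the low displacement rank of inverse Toeplitz
matrices \cite{KKM}, fractional moment bounds in the spirit of \cite{AM},
and the spectral averaging formula of \cite{BS}.

Several questions remain. We do not determine the order of vanishing at the
origin. We do not decide whether the density is smooth on
$\R\setminus\{0\}$, nor whether it has exactly two local maxima, as was also
suggested in \cite{BDJ}. For a textbook account of patterned random matrices
we refer to \cite{Bose}.

\section{Setting, model and results}\label{sec:model}

We first recall the Hankel law and then describe the model used in the
proofs. The letters $c,C$ denote positive constants which do not depend on
the size of the matrices.

\subsection{The Hankel law}

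Let $X_1,X_2,\dots$ be i.i.d.\ real random variables of variance one. By
\cite[Thm.~1.2]{BDJ}, the empirical eigenvalue distribution of
\[
 n^{-1/2}\,(X_{j+k-1})_{1\le j,k\le n}
\]
converges weakly, almost surely, to a non-random symmetric probability
measure $\gamma_H$, which does not depend on the law of $X_1$. Reversing the
order of the columns gives a non-symmetric Toeplitz matrix with i.i.d.\
diagonals. So $\gamma_H$ is also the symmetrised limiting singular value
distribution of these Toeplitz matrices.

\subsection{Periodic model}

Let $n\ge3$ be odd and $N=2n$. Let $\Pi=\Pi_N$ be the orthogonal projection
in $\ell^2(\Z/N\Z)$ onto the span of the functions $\e^{2\pi\im kx/N}$ with
$|k|<n/2$. It has rank $n$ and the real kernel
\[
 \Pi_N(x,y)=\frac{\sin(\pi(x-y)/2)}{N\sin(\pi(x-y)/N)},\qquad
 \Pi_N(x,x)=\frac12 .
\]
Throughout, $\omega=(\omega_x)$ denotes a family of i.i.d.\ complex
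variables with independent standard normal real and imaginary parts. We use
the same letter for the associated diagonal matrix. Put
\[
 T=\Pi\omega\Pi\quad\text{on }\ran\Pi .
\]
With $v=2^{-1/2}(1,-\im)^\top$ and $w=a+\im b\in\C$, define
\[
 D(w)=\begin{pmatrix}a&b\\ b&-a\end{pmatrix}
     =w\,vv^\top+\bar w\,\bar v\bar v^\top .
\]
This matrix has the eigenvalues $\pm|w|$. Note that $v^\top v=0$ and
$v^\top\bar v=1$. Let $D_\omega$ be block diagonal with blocks
$D(\omega_x)$, and set
\[
 H=\Pi D_\omega\Pi=T\otimes vv^\top+T^*\otimes\bar v\bar v^\top
 \quad\text{on }\ran\Pi\otimes\C^2 .
\]
The operator $H$ is real and symmetric. Its $N$ eigenvalues are the singular
values of $T$ and their negatives. We denote its expected empirical
eigenvalue distribution by $\gamma_n$.

\begin{proposition}\label{prp:approx}
The measures $\gamma_n$ converge weakly to $\gamma_H$.
\end{proposition}

The \emph{Green functions} are
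\[
 G(z)=\Pi(H-z)^{-1}\Pi\quad(z\ne0),\qquad g=\Pi T^{-1}\Pi .
\]
For fixed $z$ they exist almost surely, since the relevant determinants are
polynomials which do not vanish at $\omega\equiv0$ and $\omega\equiv1$,
respectively. We regard $G$ as an array of $2\times2$ blocks. Then
$G_{yx}=G_{xy}^\top$ and $g_{yx}=g_{xy}$.

The variable $\omega_0$ enters $H$ only through the term
$\frac12ee^\top\otimes D(\omega_0)$, where $e=\sqrt2\,\Pi\delta_0$ is a unit
vector. Hence the Schur complement of $H-z$ on $e\otimes\C^2$, which again
exists almost surely, has the form $\frac12(D(\omega_0)-\Sigma(z))$. Here
$\Sigma(z)$ is a symmetric $2\times2$ matrix which does not depend on
$\omega_0$, and
\begin{equation}\label{eq:schur}
 G_{00}(z)=\bigl(D(\omega_0)-\Sigma(z)\bigr)^{-1}.
\end{equation}

\subsection{Regularity of the density}

\begin{theorem}\label{thm:away}
On $\R\setminus\{0\}$ the measure $\gamma_H$ has a continuous density
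$\rho_H$. For every $u>1$ there is a constant $C_u$ such that
\[
 |\rho_H(E+h)-\rho_H(E)|\le C_u\,h\,|\log h|^3
\]
whenever $E,E+h\in[1/u,u]$ and $0<h\le1/2$.
\end{theorem}

\begin{theorem}\label{thm:zero}
For every $\delta>0$ there are $\eps>0$ and $n_0$ such that, for all
$n\ge n_0$, the measure $\gamma_n$ has a density bounded by $\delta$ on
$(-\eps,\eps)$.
\end{theorem}

\begin{theorem}\label{thm:lower}
There is $c>0$ such that, for all sufficiently small $\eta>0$,
\[
 \int\frac{d\gamma_H(E)}{E^2+\eta^2}\ge c\log\frac1\eta .
\]
\end{theorem}

Together these theorems give the main result.

\begin{corollary}\label{cor:main}
The measure $\gamma_H$ has a density $\rho_H$ which is continuous on $\R$
and satisfies
\[
 \rho_H(0)=0,\qquad \limsup_{E\to0}\frac{\rho_H(E)}{|E|}>0 .
\]
In particular, $\rho_H$ is not differentiable at $0$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prp:approx} and Theorem~\ref{thm:zero}, the measure
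$\gamma_H$ is at most $\delta$ times Lebesgue measure on $(-\eps,\eps)$. So
there is no atom at zero, and the density from Theorem~\ref{thm:away} tends
to zero at the origin. If $\rho_H(E)=o(|E|)$, the integral in
Theorem~\ref{thm:lower} would be $o(\log(1/\eta))$. Finally, a derivative at
the minimum point $0$ would have to vanish.
\end{proof}

\begin{remark}
For a normalised Toeplitz matrix with i.i.d.\ diagonals, the limiting
proportion of singular values below $\eps$ is therefore $o(\eps)$. For a
matrix with i.i.d.\ entries it is of order $\eps$, by the quarter circle law.
\end{remark}

\section{Proof of the approximation by the periodic model}\label{sec:approx}

For $L\times L$ matrices we write $A\approx B$ if $A-B$ is the sum of a
matrix of rank at most $C\log^2L$ and a matrix of norm at most $CL^{-10}$.
Let $\Pi_L^\circ$ be the matrix with entries
\[
 \frac{\sin(\pi(x-y)/2)}{\pi(x-y)},\qquad 1\le x,y\le L,
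\]
and with $1/2$ on the diagonal. It is a section of a projection in
$\ell^2(\Z)$, so its norm is at most one. We identify $\Z/N\Z$ with
$\{1,\dots,N\}$.

\begin{lemma}\label{lem:cut}
We have $\Pi_N\approx\Pi_N^\circ$, and
$\Pi_{kL}^\circ\approx(\Pi_L^\circ)^{\oplus k}$ for $k=2,3$.
\end{lemma}

\begin{proof}
Consider an $L\times L$ matrix with entries $\sin(\pi(x-y)/2)f_y(x)$, where
$1\le x\le L$ and each $f_y$ is holomorphic and bounded by $C$ on the strip
$1/2\le\operatorname{Re}x\le L+1/2$. Partition $[1,L]$ into $O(\log L)$
intervals, each no longer than the distance from its midpoint to the
boundary of the strip. On each interval replace $f_y$ by its Taylor
polynomial of degree $O(\log L)$ at the midpoint, with error at most
$CL^{-11}$. The columns of the new matrix lie in a space of dimension
$O(\log^2L)$, and the error has norm at most $CL^{-10}$.

This applies to $\Pi_N-\Pi_N^\circ$, with $L=N$ and
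\[
 f_y(x)=\frac1{N\sin(\pi(x-y)/N)}-\frac1{\pi(x-y)} .
\]
After a translation it also applies to each off-diagonal block of
$\Pi_{kL}^\circ$, with $f_y(x)=1/(\pi(x-y))$ and $y\in\Z\setminus[1,L]$.
\end{proof}

If $P_1\approx P_2$ are contractions, then
\begin{equation}\label{eq:cut}
 P_1\omega P_1-P_2\omega P_2=A+B,\qquad
 \operatorname{rank}A\le C\log^2L,\quad \|B\|\le CL^{-10}\|\omega\|_\infty .
\end{equation}
Adding $A$ changes the number of singular values above a given level by at
most $\operatorname{rank}A$. Adding $B$ moves each singular value by at most
$\|B\|$.

\begin{proof}[Proof of Proposition~\ref{prp:approx}]
Let $X_k$, $k\in\Z/N\Z$, be independent real standard normal variables, and
put $\tilde\omega_x=n^{-1/2}\sum_kX_k\e^{2\pi\im kx/N}$. In the Fourier
basis of $\ran\Pi$, the operator $\Pi\tilde\omega\Pi$ is the Toeplitz matrix
$n^{-1/2}(X_{j-k})_{|j|,|k|<n/2}$. Its diagonals are independent, so its
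expected symmetrised singular value distribution tends to $\gamma_H$.

Each of the vectors $(\tilde\omega_1,\dots,\tilde\omega_{n-1})$ and
$(\tilde\omega_{n+1},\dots,\tilde\omega_{N-1})$ has the law of
$(\omega_1,\dots,\omega_{n-1})$. Replace $\tilde\omega_n$ and
$\tilde\omega_N$ by independent copies of $\omega_0$, which is a change of
rank at most two. Then replace $\Pi$ by $\Pi_n^\circ\oplus\Pi_n^\circ$ in
both of the $N\times N$ matrices $\Pi\tilde\omega\Pi$ and $\Pi\omega\Pi$. By
Lemma~\ref{lem:cut} and \eqref{eq:cut}, these steps do not affect weak
limits of the expected singular value distributions. The two resulting
matrices are direct sums whose corresponding summands have the same law.
Their expected singular value distributions therefore coincide.
\end{proof}

\section{Proof of the continuity away from zero}\label{sec:away}

For a fixed $L\times L$ matrix $P$, let $\nu_P(\omega,t)$ be the number of
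singular values of $P\omega P$ which exceed $\e^t$. The proof of
Theorem~\ref{thm:away} rests on the scaling relation
\begin{equation}\label{eq:scaling}
 \nu_P(\omega,t)=\nu_P(\e^{-t}\omega,0).
\end{equation}
As in \cite{LPPV}, it lets us transfer derivatives to the probability
density.

\begin{lemma}\label{lem:scaling}
Let $\Phi$ be bounded and measurable on $\C^L$. Then
$f(t)=\E\,\Phi(\e^{-t}\omega)$ is smooth, and
\[
 |f^{(k)}(t)|\le CL^{k/2}\bigl(\E|\Phi(\e^{-t}\omega)|^2\bigr)^{1/2},
 \qquad k=0,1,2 .
\]
\end{lemma}

\begin{proof}
Write $|\omega|^2=\sum_x|\omega_x|^2$. A change of variables gives
\[
 f(t+s)=\E\Bigl[\Phi(\e^{-t}\omega)
 \exp\bigl(2Ls-\tfrac12(\e^{2s}-1)|\omega|^2\bigr)\Bigr].
\]
The first two derivatives of the exponential at $s=0$ are $2L-|\omega|^2$
and $(2L-|\omega|^2)^2-2|\omega|^2$. Their $L^2$-norms are $O(L^{1/2})$ and
$O(L)$. Now apply the Cauchy--Schwarz inequality.
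\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:away}]
Let $t$ range over a compact interval, on which the constants may depend.
Put
\[
 m_n(t)=\gamma_n(\{|E|>\e^t\})=n^{-1}\E\,\nu_{\Pi_N}(\omega,t).
\]
With $P_1=\Pi_{3N}$, $P_2=\Pi_N^{\oplus3}$ and the spectral shift
$\xi=\nu_{P_1}-\nu_{P_2}$ we have
\[
 m_{3n}(t)-m_n(t)=(3n)^{-1}\E\,\xi(\omega,t).
\]
Lemma~\ref{lem:cut} gives $P_1\approx P_2$. By \eqref{eq:cut} we have
$|\xi(\omega,t)|\le C\log^2n$, unless $\|\omega\|_\infty>n$ or
$P_1\omega P_1$ has a singular value within $Cn^{-9}$ of $\e^t$. By
\eqref{eq:scaling} and Lemma~\ref{lem:scaling}, the derivative of
$\E\,\nu_{P_1}(\omega,t)$ is $O(n^{3/2})$. So the exceptional event has
probability $O(n^{-7})$. Since $|\xi|\le3N$ always holds, we obtain
$\E\,\xi(\omega,t)^2\le C\log^4n$.

We now apply Lemma~\ref{lem:scaling} to $\xi$ itself:
\[
 |(m_{3n}-m_n)^{(k)}(t)|\le Cn^{k/2-1}\log^2n,\qquad k=0,1,2 .
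\]
Along $n=3^j$ the smooth functions $m_n$ therefore converge in $C^1$. The
limit $m$ satisfies, for $0<h\le1/2$,
\[
 |m'(t+h)-m'(t)|\le Ch+C\sum_{j\ge1}j^2\min\{h,3^{-j/2}\}
 \le Ch|\log h|^3 .
\]
By Proposition~\ref{prp:approx} and the continuity of $m$, we have
$m(t)=\gamma_H(\{|E|>\e^t\})$ for all $t$. Since $\gamma_H$ is symmetric,
the theorem follows with $\rho_H(E)=-m'(\log|E|)/(2|E|)$.
\end{proof}

\section{Proof of the vanishing at zero}\label{sec:zero}

At energy zero the Green function has the blocks $D(\bar g_{xy})$, which are
traceless. The main step is to show that this property persists at small
energies, however large the matrix is.

\begin{proposition}\label{prp:trace}
Let $n_k\to\infty$, and let $E_k\to0$ be real and non-zero. Then
$\tr G_{00}(E_k)$, computed in the model with $n=n_k$, tends to zero in
probability.
\end{proposition}

We first deduce Theorem~\ref{thm:zero} from this. Afterwards we pass to a
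limit on $\Z$. We show that, along sparse arithmetic progressions, the
limiting Green function is asymptotically block diagonal plus finite rank.
Finally we show that the finite rank part must vanish.

\subsection{Reduction to the trace}

\begin{proof}[Proof of Theorem~\ref{thm:zero}, assuming
Proposition~\ref{prp:trace}]
For real $E\ne0$ write $\Sigma(E)=\sigma+D(s)$ with $\sigma\in\R$ and
$s\in\C$. The eigenvalues of $D(\omega_0)-\Sigma(E)$ are
$-\sigma\pm|\omega_0-s|$. For fixed $s$, the variable $|\omega_0-s|$ has the
continuous density
\begin{equation}\label{eq:rice}
 p(r,s)=\frac1{2\pi}\int_{|w-s|=r}\e^{-|w|^2/2}\,|dw|
 \le C\min\{r,1\}\,\e^{-(r-|s|)^2/4}.
\end{equation}
For the inequality, use $|w|\ge|r-|s||$ and the fact that the integrals of
$\e^{-|w|^2/4}$ over circles are uniformly bounded.

We claim that $\gamma_n$ has the density
\begin{equation}\label{eq:density}
 \rho_n(E)=\E\,p(|\sigma|,s).
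\end{equation}
Let $V=\frac12ee^\top\otimes1$. Let $f$ be continuous with compact support,
and let $F'=f$. The $N$ translates of $V$ sum to the identity on
$\ran\Pi\otimes\C^2$. Hence translation invariance gives
\begin{align*}
 \int f\,d\gamma_n=\E\tr Vf(H)
 &=\lim_{t\downarrow0}\frac1t\,\E\tr\bigl(F(H+tV)-F(H)\bigr)\\
 &=\lim_{t\downarrow0}\int f(E)\,\frac{\E\,\xi_t(E)}t\,dE .
\end{align*}
Here $\xi_t(E)$ is the number of eigenvalues of $H$ below $E$ minus the same
number for $H+tV$. By additivity of inertia under Schur complements,
$\xi_t(E)$ is almost surely the number of eigenvalues of
$D(\omega_0)-\Sigma(E)$ in $[-t,0)$. Thus
$\E\,\xi_t(E)=\E\int_{-t}^0p(|\sigma+a|,s)\,da$, and \eqref{eq:density}
follows by dominated convergence.

Suppose that $p(|\sigma|,s)\ge\delta/2$. By \eqref{eq:rice} we then have
$|\sigma|\ge c\delta$ and $||\sigma|-|s||\le K$, with $K$ depending only on
$\delta$. If in addition $|\omega_0|\le1$, then \eqref{eq:schur} gives
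\[
 |\tr G_{00}(E)|=\frac{2|\sigma|}{\bigl||\omega_0-s|^2-\sigma^2\bigr|}
 \ge\frac{2|\sigma|}{(K+1)(2|\sigma|+K+1)}\ge c_\delta>0 .
\]
Since $\omega_0$ is independent of $(\sigma,s)$, it follows that
\[
 \rho_n(E)\le\delta/2+C\,\Prob\bigl(|\tr G_{00}(E)|\ge c_\delta\bigr).
\]
By Proposition~\ref{prp:trace}, the last term is at most $\delta/2$ when $n$
is large and $|E|$ is small.
\end{proof}

\subsection{Local limits of Green functions}

\begin{lemma}\label{lem:moments}
For all $n$, all $x,y$ and all real $E\ne0$,
\[
 \E\|G_{xy}(E)\|^{1/5}\le C,\qquad \E|g_{xy}|^{3/2}\le C .
\]
Moreover, with $\zeta_x=\e^{2\pi\im x/N}$, the matrix
$((\zeta_x-\zeta_y)g_{xy})$ has rank at most two.
\end{lemma}

\begin{proof}
Fix all variables except $\omega_x$ and $\omega_y$. Then $Q=\det(H-E)$ is
almost surely a non-zero real polynomial of degree at most four in their
real and imaginary parts. Let $\|Q\|$ be the largest modulus of a
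coefficient. Using Wirtinger derivatives and $G_{yx}=G_{xy}^\top$, we get
\[
 \partial_{\omega_x}\partial_{\omega_y}\log Q=-(v^\top G_{xy}v)^2 .
\]
Replacing either derivative by its conjugate replaces the corresponding $v$
by $\bar v$. These identities also hold for $x=y$. Since $v,\bar v$ is a
basis of $\C^2$,
\[
 \|G_{xy}\|\le C(1+|\omega_x|+|\omega_y|)^3\,\|Q\|/|Q| .
\]
For a polynomial of degree at most four in at most four standard normal
variables, the Carbery--Wright inequality \cite{CW} gives
$\Prob(|Q|\le t\|Q\|)\le Ct^{1/4}$. The first bound follows by H\"older's
inequality.

Now let $Q=\det T$. For $x\ne y$ it has the form
$a\omega_x\omega_y+b\omega_x+b'\omega_y+a'$, and
\[
 g_{xy}^2=-\partial_{\omega_x}\partial_{\omega_y}\log Q=(bb'-aa')/Q^2 .
\]
For $x=y$ we have $Q=b\omega_x+a'$ and $g_{xx}=b/Q$. In both cases
$|g_{xy}|\le2\|Q\|/|Q|$. Since $|w|^{-3/2}$ is locally integrable on $\C$,
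\[
 \E|\alpha\omega_0+\beta|^{-3/2}\le C\max\{|\alpha|,|\beta|\}^{-3/2}.
\]
Applying this in each variable yields $\E|Q|^{-3/2}\le C\|Q\|^{-3/2}$, and
hence the second bound.

Finally, $\psi=gf$ is characterised by $\psi\in\ran\Pi$ and
$\omega\psi-f\perp\ran\Pi$. Multiplication by $\zeta$ shifts the Fourier
basis by one step. It therefore preserves each of these two properties as
soon as one Fourier coefficient vanishes. So $\zeta gf=g\zeta f$ on a
subspace of codimension at most two.
\end{proof}

From now on, sequences and arrays are indexed by $\Z$ and $\Z^2$. Those of
the periodic model are extended periodically. Convergence in law refers to
the product topology, and stationarity to the simultaneous shift of all
indices. Stationarity and upper bounds on ranks pass to limits in law.

A polynomially bounded sequence $\psi$ is the sequence of Fourier
coefficients of a distribution on $\R/2\pi\Z$. We write $\spec\psi$ for the
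support of this distribution. Put
\[
 I=[-\pi/2,\pi/2],\qquad I'=[\pi/2,3\pi/2].
\]
Vectors in $\ran\Pi$ have spectrum in $I$, and vectors orthogonal to
$\ran\Pi$ have spectrum in $I'$.

\begin{definition}
A \emph{Green array} is a symmetric complex array $g$, jointly stationary
with the i.i.d.\ sequence $\omega$, with the following properties. We have
$\sup_{x,y}\E|g_{xy}|^{3/2}<\infty$. Almost surely the array
$((x-y)g_{xy})$ has rank at most two, and
\begin{equation}\label{eq:g}
 \spec g_{\cdot y}\subset I,\qquad
 \spec(\omega g_{\cdot y}-\delta_y)\subset I'\qquad\text{for all }y .
\end{equation}
\end{definition}

\begin{definition}
Let $G$ be a random real symmetric array of $2\times2$ blocks, defined
jointly with $\omega$. For finite $\Lambda\subset\Z$, let $\omega'$ arise
from $\omega$ by replacing the variables in $\Lambda$ with new, independent
copies. Put $\Delta=\bigoplus_{x\in\Lambda}D(\omega_x'-\omega_x)$ and
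\begin{equation}\label{eq:resample}
 G'=G-G_{\cdot\Lambda}(1+\Delta G_{\Lambda\Lambda})^{-1}\Delta\,
 G_{\Lambda\cdot}\,.
\end{equation}
We say that $(\omega,G)$ has the \emph{resampling property} if
$(\omega',G')$ has the same law as $(\omega,G)$ for every $\Lambda$.
\end{definition}

The inverse in \eqref{eq:resample} exists almost surely, because the
determinant is a polynomial in the new variables which equals one at
$\omega'=\omega$. By the continuous mapping theorem, the resampling property
passes to limits in law. It also passes to the subarrays
$(\omega_{xL},G_{xL,yL})_{x,y}$. In neither definition do we require the
array to be a function of $\omega$.

\begin{lemma}\label{lem:limit}
Green arrays exist. In the situation of Proposition~\ref{prp:trace}, the
laws of $(\omega,G(E_k))$ are tight. Every limit $(\omega,G)$ is stationary,
has the resampling property, and satisfies almost surely, for all $y$,
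\begin{equation}\label{eq:G}
 G_{xy}=O(|x|^6),\qquad \spec G_{\cdot y}\subset I,\qquad
 \spec(D_\omega G_{\cdot y}-\delta_y)\subset I' .
\end{equation}
\end{lemma}

\begin{proof}
Tightness follows from Lemma~\ref{lem:moments}. The moment bounds pass to
the limit and give the growth bound by the Borel--Cantelli lemma. In the
periodic model \eqref{eq:resample} is the resolvent identity, so the limit
has the resampling property.

Let $\chi$ be the coefficient sequence of a smooth function supported in the
interior of $I$. In the periodic model
\[
 \sum_x\chi_x\bigl(D(\omega_x)-E_k\bigr)G_{xy}(E_k)
 =\sum_{j\in\Z}\chi_{y+jN},
\]
and the right side tends to $\chi_y$. The part of the left side with $|x|>M$
has moment of order $1/6$ at most $C\sum_{|x|>M}|\chi_x|^{1/6}$, uniformly
in $k$. So the identity passes to the limit. A countable dense set of test
functions gives the last assertion in \eqref{eq:G}, and the middle one is
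proved in the same way.

The same argument shows that any limit of the periodic pairs $(\omega,g)$
satisfies \eqref{eq:g}. The rank condition follows from
Lemma~\ref{lem:moments}, since $N(\zeta_x-\zeta_y)\to2\pi\im(x-y)$.
\end{proof}

For $m\in\Z$, let $\mathcal S_m$ be the space of complex sequences with
$\psi_x=O(|x|^m)$, $\spec\psi\subset I$ and $\spec(\omega\psi)\subset I'$.
These are the solutions of the homogeneous equation.

\begin{lemma}\label{lem:dim}
Almost surely, $\dim\mathcal S_6\le26$.
\end{lemma}

\begin{proof}
We first show that $\mathcal S_{-7}=\{0\}$. Take a Green array $g$. Almost
surely $\omega_x=O(|x|)$, and $g_{xy}=O(|x|)$ for each $y$. So the two
distributions in \eqref{eq:g} have order at most four. If
$\psi\in\mathcal S_{-7}$, the Fourier series of $\psi$ and $\omega\psi$ are
$C^4$ functions. They vanish with their derivatives on $I'$ and $I$,
respectively. A distribution of order four annihilates every $C^4$ function
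whose derivatives up to order four vanish on its support
\cite[Thm.~2.3.3]{Hor}. Since $I$ and $I'$ are symmetric, we get
\[
 \sum_x\psi_x(\omega_xg_{xy}-\delta_{xy})=0,\qquad
 \sum_x\omega_x\psi_xg_{xy}=0 .
\]
Hence $\psi_y=0$ for all $y$.

It remains to prove $\dim\mathcal S_m\le\dim\mathcal S_{m-1}+2$. A
distribution of mean zero which is supported in a proper closed arc has a
unique primitive supported in that arc. So if $\psi\in\mathcal S_m$ and
$\psi_0=0$, there are unique sequences $\tilde\psi$ and $\tilde\phi$, with
spectra in $I$ and $I'$, such that
\[
 \tilde\psi_x=\psi_x/x,\qquad \tilde\phi_x=\omega_x\psi_x/x
 \qquad\text{for }x\ne0 .
\]
Under the further linear condition $\tilde\phi_0=\omega_0\tilde\psi_0$ we
have $\tilde\psi\in\mathcal S_{m-1}$. The map $\psi\mapsto\tilde\psi$ is
linear and injective, which proves the inequality.
\end{proof}

\subsection{Sparse progressions}

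The next lemma uses the fact that the exponent $3/2$ is larger than one.

\begin{lemma}\label{lem:sparse}
There are a Green array $g$, a sequence $\psi$ which is jointly stationary
with $(\omega,g)$, positive integers $L_j$ and a tight sequence of random
variables $c_j$ such that, for all $x\ne y$,
\[
 g_{xL_j,\,yL_j}-c_j\,\psi_{xL_j}\psi_{yL_j}\longrightarrow0
 \quad\text{in probability.}
\]
\end{lemma}

\begin{proof}
Start with any Green array. Let $Y$ be uniform on $\{1,\dots,M\}$ and
independent of $(\omega,g)$. Along a subsequence $M\to\infty$, the triple
$(\omega,g,g_{\cdot Y})$ converges in law to a triple $(\omega,g,\psi)$. The
limit is stationary, because the laws of $Y$ and $Y+1$ have total variation
distance $1/M$. The column $((Y-x)g_{xY}/Y)_x$ has the same limit $\psi$.
Hence the array $((x-y)g_{xy})$ still has rank at most two after $\psi$ is
adjoined as a column.

Suppose first that $\psi=0$ almost surely. Then the averages of
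$a(y)=\E\min\{1,|g_{0y}|\}$ over $1\le y\le M$ tend to zero along the
subsequence. By averaging over $L\le M/j$ we find $L_j$ with
$\sum_{m=1}^ja(mL_j)\le1/j$. The lemma then holds with $c_j=0$.

Otherwise there is $\delta>0$ such that, with positive probability, the set
$A=\{x:|\psi_x|\ge\delta\}$ has density greater than $\delta$. We condition
on this invariant event. The law of $\omega$ does not change, since it is
ergodic, and $g$ remains a Green array.

The antisymmetric array $((x-y)g_{xy})$ is either zero, or it has rank two
and contains $\psi$ in its column space. In both cases
\[
 (x-y)g_{xy}=u_x\psi_y-\psi_xu_y
\]
for a sequence $u$ which is unique up to adding a multiple of $\psi$. Let
$x^+$ be the first point of $A$ in $[x,\infty)$. Define
\[
 b_x=\frac{u_{x^+}}{\psi_{x^+}},\qquad w_x=u_x-b_x\psi_x,\qquad
 c(x,y)=\frac{b_x-b_y}{x-y}.
\]
Then $w$ and $c$ do not depend on the choice of $u$, so they are jointly
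stationary with $(\omega,g,\psi)$. Moreover, $w$ vanishes on $A$, and
\begin{equation}\label{eq:cocycle}
 g_{xy}=c(x,y)\psi_x\psi_y+\frac{w_x\psi_y-\psi_xw_y}{x-y}.
\end{equation}
The last term tends to zero in probability as $|x-y|\to\infty$.

Next we bound $c(0,L)$. Fix $m$, and suppose that $A$ has at least
$\delta m$ points in each of $[1,m]$ and $[L+1,L+m]$. This fails with
probability at most $\eps_m$, where $\eps_m\to0$ does not depend on $L$. For
$x,y\in A$ we have $|c(x,y)|\le\delta^{-2}|g_{xy}|$. So, for $L>m$, some
$x\in[1,m]$ and $y\in[L+1,L+m]$ satisfy
\[
 |c(x,y)|^{3/2}\le\delta^{-5}m^{-2}\sum_{i,i'=1}^m|g_{i,L+i'}|^{3/2}.
\]
By stationarity, the oscillations of $b$ on $[0,m]$ and $[L,L+m]$ are $o(L)$
in probability. For every $K>0$ it follows that
\[
 \limsup_{L\to\infty}\E\min\{K,|c(0,L)|^{3/2}\}\le C+K\eps_m ,
\]
with $C$ independent of $K$ and $m$. Letting $m\to\infty$, we see that the
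variables $c(0,L)$ are tight, and that each of their limit laws as
$L\to\infty$ has moment of order $3/2$ at most $C$.

Along a subsequence $\ell\to\infty$, the variables
\[
 c\bigl(i2^{\ell-m},(i+1)2^{\ell-m}\bigr),\qquad m\ge0,\quad 0\le i<2^m,
\]
therefore converge jointly in law to variables $c_{m,i}$. Being limits of
difference quotients, these satisfy
$c_{m,i}=\frac12(c_{m+1,2i}+c_{m+1,2i+1})$. With an independent uniform
$t\in[0,1)$, the sequence $f_m=c_{m,\lfloor2^mt\rfloor}$ is thus a
martingale which is bounded in $L^{3/2}$. It converges in $L^1$, and
stationarity gives
\[
 \E|c_{m+1,0}-c_{m+1,1}|=2\,\E|f_{m+1}-f_m|\longrightarrow0 .
\]
A diagonal choice of $m$ and $\ell$ yields $L_j\to\infty$ such that
$c(0,L_j)-c(L_j,2L_j)\to0$ in probability. Put $c_j=c(0,L_j)$. By
stationarity, $c(xL_j,(x+1)L_j)-c_j\to0$ in probability for every $x$. Each
$c(xL_j,yL_j)$ is an average of finitely many of these quotients. The claim
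now follows from \eqref{eq:cocycle}.
\end{proof}

\subsection{Absence of a finite rank part}

For a real random variable put
$q(\xi,\lambda)=\sup_a\Prob(a\le\xi\le a+\lambda)$. The Kolmogorov--Rogozin
inequality \cite{Rog} states that independent variables satisfy
\begin{equation}\label{eq:KR}
 q\Bigl(\sum_j\xi_j,\lambda\Bigr)
 \le C\Bigl(\sum_j\bigl(1-q(\xi_j,\lambda)\bigr)\Bigr)^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:rigid}
Let $(\omega,G)$ have the resampling property. Suppose that $G=B+R$, where
$B$ is block diagonal, $R$ is real symmetric of finite rank, and
$(\omega,G,R)$ is stationary. Then $R=0$ almost surely.
\end{lemma}

\begin{proof}
Suppose that $R$ has rank $r\ge1$ with positive probability. On this event
write $R_{xy}=U_xJU_y^\top$, with real $2\times r$ matrices $U_x$ and a
diagonal matrix $J$ of signs.

The rank of the rows of $R$ with index in $[m,\infty)$ is a monotone
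stationary sequence in $m$. It is therefore constant, and equal to the rank
of $R$. The same holds for left half-lines. Consequently, for some $m$ and
$X=\{-m,\dots,-1\}$, $Y=\{0,\dots,m\}$, the event
\[
 \mathcal E=\{R,\ U_X\text{ and }U_Y\text{ have rank }r\}
\]
has positive probability.

Resample the variables in $\Lambda=\{m+1,\dots,m+k\}$, independently of
$(\omega,G,R)$. Write $\Delta_x=D(\omega_x'-\omega_x)$ and
\[
 W_x=U_x^\top(1+\Delta_xB_{xx})^{-1}\Delta_xU_x,\qquad
 W=\sum_{x\in\Lambda}W_x .
\]
On $\mathcal E$, inserting
$G_{\Lambda\Lambda}=B_{\Lambda\Lambda}+U_\Lambda JU_\Lambda^\top$ into
\eqref{eq:resample} gives
\begin{equation}\label{eq:sum}
 G'_{XY}=U_X\bigl(J-JW(1+JW)^{-1}J\bigr)U_Y^\top=U_X(J+W)^{-1}U_Y^\top .
\end{equation}
All inverses exist almost surely, since they exist at $\omega'=\omega$.

We claim that, conditionally on almost every $(\omega,G,R)$ in $\mathcal E$,
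\begin{equation}\label{eq:diverge}
 \|J+W\|\longrightarrow\infty\quad\text{in probability as }k\to\infty .
\end{equation}
Under this conditioning the $W_x$ are independent. By Poincar\'e recurrence
there are $h\ge0$, $\delta>0$ and infinitely many $x>m$ such that
$\|R_{x,x+h}\|\ge\delta$, while $\omega$ and the blocks of $B$ are bounded
by $1/\delta$ at both $x$ and $x+h$. One of $\|U_x\|^2$ and $\|U_{x+h}\|^2$
is then at least $\delta$. By compactness we find a sequence of sites
$x\to\infty$ along which $\|U_x\|^2\ge\delta$ and
\[
 \bigl(U_x/\|U_x\|,\,B_{xx},\,\omega_x\bigr)\longrightarrow
 (U_*,B_*,\omega_*),\qquad U_*\ne0 .
\]
Along this sequence $W_x/\|U_x\|^2$ converges in law to
\[
 U_*^\top\bigl(1+D(w)B_*\bigr)^{-1}D(w)U_* ,
\]
where $w+\omega_*$ has the law of $\omega_0$. The derivative of this
expression at $w=0$ is $w\mapsto U_*^\top D(w)U_*$. If $(a,b)^\top$ is a
non-zero column of $U_*$, the corresponding diagonal entry of the derivative
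is $\operatorname{Re}(w(a-\im b)^2)$, which is not identically zero. So that
entry of the limit has a non-degenerate law. Hence there is $\lambda>0$ such
that the same entry of $W_x$ has $q(\cdot,\lambda)$ bounded away from one
for infinitely many $x$. Now \eqref{eq:KR} proves \eqref{eq:diverge}.

Let $s_r$ denote the $r$-th largest singular value. On $\mathcal E$,
formula \eqref{eq:sum} shows that
\[
 0<s_r(G'_{XY})\le\frac{\|U_X\|\,\|U_Y\|}{\|J+W\|}.
\]
But $G'_{XY}$ has the law of $G_{XY}$ for every $k$. By \eqref{eq:diverge}
we conclude that $\Prob(0<s_r(G_{XY})<\eps)\ge\Prob(\mathcal E)$ for every
$\eps>0$. Letting $\eps\to0$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:trace}]
It suffices to show that $\tr G_{00}=0$ almost surely for every limit
$(\omega,G)$ from Lemma~\ref{lem:limit}. Take $(\omega,g,\psi)$, $L_j$ and
$c_j$ from Lemma~\ref{lem:sparse}. Couple the two systems so that they share
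$\omega$ and are conditionally independent given $\omega$. This coupling is
stationary.

Consider the real symmetric array
\[
 Z_{xy}=G_{xy}-D(\bar g_{xy}).
\]
We have $D(\omega_x)D(\bar g_{xy})=\omega_xg_{xy}\,v\bar v^\top+
\bar\omega_x\bar g_{xy}\,\bar vv^\top$ and $v\bar v^\top+\bar vv^\top=1$. So
\eqref{eq:g} and \eqref{eq:G} show that every column
$\Psi\colon\Z\to\R^2$ of $Z$ satisfies $\spec\Psi\subset I$ and
$\spec(D_\omega\Psi)\subset I'$. Since
$\bar v^\top D_\omega\Psi=\omega\,v^\top\Psi$, the sequence $v^\top\Psi$
lies in $\mathcal S_6$. It determines the real sequence $\Psi$. By
Lemma~\ref{lem:dim}, the array $Z$ has rank at most $52$.

Restrict $\omega,G,g,\psi,Z$ to $L_j\Z$, and relabel this progression by
$\Z$. Along a subsequence, the restrictions and $c_j$ converge jointly in
law. We mark the limits by hats. Then $\hat g_{xy}=\hat c\,\hat\psi_x\hat\psi_y$
for $x\ne y$. Define, for all $x$ and $y$,
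\[
 R_{xy}=\hat Z_{xy}
 +D\bigl(\,\overline{\hat c\,\hat\psi_x\hat\psi_y}\,\bigr).
\]
This array is real symmetric of rank at most $54$, and $\hat G-R$ is block
diagonal.

The family $(\hat\omega,\hat G,\hat g,\hat\psi,\hat Z)$ is stationary. If
$\hat\psi\ne0$, then it has infinitely many non-zero entries, and any two of
them determine $\hat c$ through $\hat g$. Thus $R$ is a shift-covariant
function of this family, and $(\hat\omega,\hat G,R)$ is stationary. The pair
$(\hat\omega,\hat G)$ inherits the resampling property. So $R=0$ by
Lemma~\ref{lem:rigid}.

Since the matrices $D(\cdot)$ are traceless, we obtain
\[
 \tr\hat G_{00}=\tr\hat Z_{00}=\tr R_{00}=0 .
\]
Finally, $\hat G_{00}$ has the same law as $G_{00}$.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. Let $0<\eta\le1$ and
$G=G(\im\eta)$. The rotation $\Gamma$ of $\R^2$ by a right angle
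anticommutes with every $D(w)$, and hence with $H$. It follows that
\[
 \overline{G_{00}}=G_{00}(-\im\eta)=-\Gamma G_{00}\Gamma^{-1}.
\]
Together with \eqref{eq:schur}, this forces
$\Sigma(\im\eta)=\im\tau+D(s)$ with $\tau\in\R$ and $s\in\C$. Thus
\[
 G_{00}=\frac{D(\omega_0-s)+\im\tau}{|\omega_0-s|^2+\tau^2},\qquad
 \|G_{00}\|=\bigl(|\omega_0-s|^2+\tau^2\bigr)^{-1/2}.
\]
The identity $\operatorname{Im}G=\eta G^*G$ gives
$\tau G_{00}^*G_{00}=\operatorname{Im}G_{00}\ge\eta G_{00}^*G_{00}$, so that
$\tau\ge\eta$.

Next we show that $s$ and $\tau$ are bounded with positive probability. We
have $\tr(D_\omega-\im\eta)G=N$. By translation invariance and integration
over $\omega_0$,
\[
 1=\E\tr\bigl(D(\omega_0)-\im\eta\bigr)G_{00}
 \le2\,\E\,\frac{1+|\omega_0|}{(|\omega_0-s|^2+\tau^2)^{1/2}}
 \le C\,\E\,\frac1{1+|s|+\tau}.
\]
Hence $\Prob(|s|+\tau\le K)\ge c$, with constants $K$ and $c$ which do not
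depend on $n$ and $\eta$.

On this event, integration over the disc $|\omega_0-s|\le K$ yields
\[
 \E\bigl[\operatorname{Im}\tr G_{00}\,\big|\,s,\tau\bigr]
 \ge c\,\tau\log(1+K^2/\tau^2)\ge c\,\eta\log(1/\eta)
\]
for small $\eta$, because $\eta\le\tau\le K$. Therefore
\[
 \int\frac{\eta\,d\gamma_n(E)}{E^2+\eta^2}
 =\E\operatorname{Im}\tr G_{00}\ge c\,\eta\log(1/\eta).
\]
Letting $n\to\infty$ and using Proposition~\ref{prp:approx} completes the
proof of Theorem~\ref{thm:lower}.\qed

\end{document}
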